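\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Self-dual metrics on $3\mathbf{CP}^2$ and Lorentzian quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\ra}{\rightarrow}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Honda's classification of the self-dual metrics on $3\CP^2$ which have positive scalar curvature and a non-zero Killing field, and are not conformal to LeBrun metrics.
We first bring the branch quartic of the twistor space to a normal form whose parameters are four points on a line.
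We then describe all twistor lines at once by a single polynomial identity.
Compactness of the family of lines and the type of their normal bundles both follow from one sign, which is controlled by the light cones of a family of quadrics of signature $(3,1)$.
The moduli space is the octant $\R^3_{>0}$ modulo the exchange of two coordinates.
No use is made of bitangents or of a classification of touching conics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An oriented Riemannian four-manifold is self-dual when its Weyl tensor is a self-dual two-form.
The first explicit examples on a connected sum of complex projective planes are those of Poon \cite{P86} on $2\CP^2$.
For every $n$, LeBrun \cite{LB91} obtained examples on $n\CP^2$ with a semi-free circle action, and Joyce \cite{J95} obtained examples with a torus action.
On $3\CP^2$ the remaining metrics of positive scalar curvature with a circle action were classified by Honda \cite{Hon07}.
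The aim of this paper is to give a simpler proof of his result.

\begin{thm}[Honda]\label{thm-moduli}
Let $\mathcal M$ be the set of conformal isometry classes of self-dual metrics on $3\CP^2$ which
(a) have positive scalar curvature, (b) have a non-zero Killing field, and (c) are not conformal to a LeBrun metric.
Then $\mathcal M$ is naturally identified with $\R^3/G$, where $G$ is a reflection in a plane.
In particular it is non-empty and connected.
\end{thm}

Behind this is a description of the twistor spaces, which we state in the coordinates to be used throughout.
Let $(x:y:u:v)$ be real homogeneous coordinates on $\CP^3$.
For real numbers $\lambda_1<\lambda_2<\lambda_3<\lambda_4$ put
\[
\ell_j=y-\lambda_jx,\qquad q_1=\ell_1\ell_2,\qquad q_2=\ell_3\ell_4,\qquad r=x^2+u^2+v^2,
\]
and define a threefold in the total space of $O(2)\oplus O(2)\ra\CP^3$ by
\begin{equation}\label{eq-Z0}
Z_0:\qquad \xi\eta=q_1q_2,\qquad \xi+\eta=r+q_1+q_2 .
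\end{equation}
Its real structure $\sigma$ conjugates $x,y,u,v$ and sends $(\xi,\eta)$ to $(\ol\eta,\ol\xi)$.
Since $(\xi-\eta)^2=B$, where
\begin{equation}\label{eq-B}
B=(r+q_1+q_2)^2-4q_1q_2,
\end{equation}
$Z_0$ is the double covering of $\CP^3$ branched along the quartic $B=0$.
Up to real coordinate changes, these are exactly the quartics satisfying Condition (A) of \cite{Hon07}; see Remark \ref{rmk-A}.

\begin{thm}[Honda]\label{thm-twistor}
(i) For each $\lambda=(\lambda_1,\dots,\lambda_4)$, exactly two small resolutions of $Z_0$ are twistor spaces with real structure $\sigma$.
On each of them the twistor fibration is unique, and its base is $3\CP^2$.
(ii) The two twistor spaces are isomorphic, so that they define one conformal structure $[g_\lambda]$.
(iii) $[g_\lambda]$ contains a metric satisfying (a), (b) and (c).
(iv) Every metric satisfying (a), (b) and (c) is conformally isometric to some $g_\lambda$.
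\end{thm}

The hard part is to produce the twistor lines.
In \cite{Hon07} this takes up most of the paper.
Conics touching $B$ are classified in the planes invariant under the circle action, and their normal bundles are computed type by type for the $24$ resolutions of a compound $A_3$-point.
They are then continued to general planes by means of the $28$ bitangents, and shown to be disjoint by a study of elliptic curves and their degenerations.

We work instead with parametrized curves.
On a twistor line $x,y,u,v$ become real quadratic polynomials, and each $\ell_j$ factors as $ia_j\ol a_j$ with $a_j$ linear.
The equations \eqref{eq-Z0} reduce to
\[
x^2+u^2+v^2=\mu\ol\mu,\qquad \mu=a_1a_2+\ol a_3\ol a_4 .
\]
This is the member $t=1$ of a family of identities $Q_t=\mu_t\ol\mu_t$, where $Q_t$ is a quadratic form on $\R^4$ which is Lorentzian for $t>0$, $t\ne1$.
The polynomial $\mu_t$ determines a vector of $\R^4$.
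Whenever this vector is timelike or null, it points to the future for $t>1$ and to the past for $t<1$ (Lemma \ref{lemma-sign}).
This one fact shows that the curves cannot degenerate in an unexpected way, and that their normal bundle is $O(1)^{\oplus2}$.
Once we have a compact family of curves with this normal bundle, a covering argument shows that they are disjoint and fill the threefold.

Section \ref{s-quartic} derives the normal form \eqref{eq-B}.
Section \ref{s-curves} introduces the resolution and the curves, and Section \ref{s-quadrics} contains the main argument.
The curves lying over lines of $\CP^3$ are treated in Section \ref{s-node}.
The twistor fibration is constructed in Section \ref{s-global}, and the two theorems are proved in Section \ref{s-main}.

We now indicate what is owed to earlier work.
The factorization of the $\ell_j$ is the method by which Hitchin \cite{Hi79} found the twistor lines of the gravitational instantons of type $A_k$.
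For the minitwistor spaces which link those instantons with the present metrics, see \cite{Hon10,Hi24}.
The quartic \eqref{eq-B} is a degenerate case of the normal form of real $13$-nodal quartics recorded by Hadan \cite[\S2.2]{Ha96}.
From \cite{Hon07} we have taken the use of the circle action to restrict the shape of the quartic, the special role of the lines through the real node, and the recognition of $3\CP^2$ from a divisor of degree one.
No result of \cite{Hon07} is assumed.

Apart from textbook material, we quote the following three results.

\smallskip\noindent
{\bf (T1)} (Penrose correspondence; \cite{AHS}, \cite[Ch.~13]{Be}, \cite{Ko}.)
Let $Z$ be a complex threefold with an anti-holomorphic involution $\sigma$.
Call a curve $L\subset Z$ a \emph{real line} if it is smooth, rational and $\sigma$-invariant, has no real point, and has normal bundle $N\simeq O(1)^{\oplus2}$.
The real lines form a smooth four-manifold with a self-dual conformal structure, and its tangent space at $L$ is $H^0(L,N)^\sigma$.
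If each point of $Z$ lies on exactly one member of a component $M$, then $Z$ is the twistor space of $M$.
Orientation-preserving conformal isometries correspond to real biholomorphic maps which preserve the twistor lines.
On a twistor space $-K_Z=2F$ for a real line bundle $F$, and the spaces $H^0(L,F|_L)^\sigma$ form the bundle $\Lambda^-M$.

\smallskip\noindent
{\bf (T2)} (Poon \cite{P92}, Kreu\ss ler--Kurke \cite{KK92}.)
Let $Z$ be the twistor space of a self-dual metric of positive scalar curvature on $3\CP^2$.
If the metric is conformal to a LeBrun metric, then $|F|$ has base points.
Otherwise $|F|$ is free and three-dimensional, and it exhibits $Z$ as a small resolution of a double covering of $\CP^3$ branched along a quartic with isolated singularities.
In this case $|F|$ has exactly four reducible members, and they are real.
(This is also the point of departure of \cite{Hon07}.)

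\smallskip\noindent
{\bf (T3)} (Poon \cite{P88}.)
If the twistor space of a compact self-dual manifold is Moishezon, then the conformal class contains a metric of positive scalar curvature.

\medskip\noindent
{\bf Notations and conventions.}
$S_d$ is the space of polynomials of degree at most $d$ in $\zeta$, regarded as sections of $O(d)$ on $\CP^1$.
For $p\in S_d$ we put
\[
\ol p(\zeta)=(-\zeta)^d\;\ol{p(-1/\ol\zeta)} .
\]
This operation is multiplicative, and its square is $(-1)^d$.
The space $V=\{p\in S_2\mid \ol p=p\}$ of real quadratics is an oriented Euclidean space with orthonormal basis
\[
e_0=i\zeta,\qquad e_1=(1+\zeta^2)/2,\qquad e_2=i(1-\zeta^2)/2 ,
\]
and $SU(2)$ acts on it by rotations.
We extend the inner product $p\cdot q$ bilinearly to $S_2=V\otimes\C$.
The kernel of the multiplication $\operatorname{Sym}^2S_2\ra S_4$ is spanned by $e_0^2+e_1^2+e_2^2$.
On $S_2$ the Wronskian $\{p,q\}=p'q-pq'$ is the vector product.
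Every $\ell\in V$ can be written $\ell=ia\ol a$ with $a\in S_1$ unique up to a phase, and then
\begin{equation}\label{eq-hopf}
\{a,i\ol a\}=i|\ell| .
\end{equation}
A map from $\CP^1$ is called \emph{real} if it intertwines $\zeta\mapsto-1/\ol\zeta$ with $\sigma$.

\section{A normal form for the branch quartic}\label{s-quartic}

Let $P_0$ be the vector $(0,1,0,0)$, and also the corresponding point of $\CP^3$.
Let $P_\infty$ be the point $x=y=u+iv=0$.

\begin{prop}\label{prop-sing}
The form \eqref{eq-B} is non-negative on $\R^4$, and $P_0$ is the only real point of $B=0$.
The singular points are $P_0$, $P_\infty$ and $\ol P_\infty$.
The point $P_0$ is a node with positive definite tangent cone.
\end{prop}

\begin{proof}
At a real point, if one of $q_1,q_2$ is negative then the other is positive, and so $B>0$.
Otherwise
\[
B=r^2+2r(q_1+q_2)+(q_1-q_2)^2\ge r^2 .
\]
The same formula shows that the tangent cone at $P_0$ is $4r+(\lambda_3+\lambda_4-\lambda_1-\lambda_2)^2x^2$.

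Put $W=r+q_1+q_2$.
At a singular point $uW=vW=0$.
If $W=0$, then $d(q_1q_2)=0$, so $x=y=0$ and the point is $P_\infty$ or $\ol P_\infty$.
If $W\neq0$, then $u=v=0$ and $(x:y)$ is a multiple root of $B(x,y,0,0)$.
This form is $x^2$ times a definite quadratic form, so the point is $P_0$.
\end{proof}

\begin{lemma}\label{lemma-line}
Let $B$ be any real quartic form which is non-negative on $\R^4$.
Suppose that $x,y,u,v\in V$ span a two-dimensional subspace, so that they map $\CP^1$ onto a real line $l\subset\CP^3$.
If $B(x,y,u,v)=\omega^2$ for some $\omega\in S_4$ with $\ol\omega=-\omega$, then $B$ vanishes at a real point of $l$.
\end{lemma}

\begin{proof}
After a rotation the subspace is spanned by $e_1$ and $e_2$, and we regard $B|_l$ as a form in $e_1,e_2$.
Then $\omega^2$ is even in $\zeta$, so $\omega$ is even or odd.
If it is even, $\omega=ig(e_1,e_2)$ with $g$ a real quadratic form, and $B|_l=-g^2$ must vanish identically.
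If it is odd, $\omega=ie_0\,g(e_1,e_2)$ with $g$ a real linear form, and $B|_l=(e_1^2+e_2^2)g^2$.
\end{proof}

\begin{lemma}\label{lemma-normal}
Let $Q$ and $f$ be real forms in two variables, of degrees two and four, and let $f$ have four distinct real roots.
Suppose that $Q\geq2\sqrt f$ wherever $f\geq0$, with equality at some point of $\mathbf{RP}^1$.
Then in suitable real coordinates
\[
f=q_1q_2,\qquad Q=q_1+q_2+kx^2,\qquad k=0\text{ or }1 .
\]
If $k=0$, equality holds at two points at which $f\ne0$.
\end{lemma}

\begin{proof}
Let equality hold at $x=0$.
Since $Q^2-4f\ge0$, this is a multiple root of $Q^2-4f$.
It is not a root of $f$, because the roots of $f$ are simple.
So we can scale $y$ to make $f=q_1q_2$ for some $\lambda$, and then $Q(0,1)=2$.
Both $Q^2-4f$ and $(q_1+q_2)^2-4f=(q_1-q_2)^2$ are divisible by $x^2$, while $Q+q_1+q_2$ is not divisible by $x$.
Hence $Q-q_1-q_2=kx^2$ with $k\in\R$.

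There is a point with $\lambda_2<y/x<\lambda_3$ at which $q_1=q_2>0$.
There $Q-2\sqrt f=kx^2$.
Thus $k\geq0$, and this is a second point of equality if $k=0$.
If $k>0$ we rescale $x$.
\end{proof}

\begin{prop}\label{prop-necessary}
The twistor space $Z$ of a metric satisfying (a), (b) and (c) is a small resolution of a threefold \eqref{eq-Z0}, compatibly with the real structures.
\end{prop}

\begin{proof}
We use (T2), and write $B$ for a real equation of the branch quartic.
The preimage of a plane is reducible exactly when $B$ restricts to a square on it.

The Killing field gives a non-trivial isometric circle action.
A covering of the circle acts on $H^0(Z,F)^\sigma\simeq\R^4$, and it acts non-trivially because $Z\ra\CP^3$ is generically finite.
It fixes the four real linear forms which define the reducible members of $|F|$.
Therefore these forms span a plane $\langle x,y\rangle$, and the circle rotates a complementary plane $\langle u,v\rangle$.
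By invariance,
\[
B=c\rho^2+B_2(x,y)\rho+B_4(x,y),\qquad \rho=u^2+v^2 .
\]
If $c=0$, then $B_2$ vanishes on the four planes, so $B_2=0$ and $B$ is singular along a line.
Hence we may write $B=(\rho+Q)^2-4f$ with $Q,f$ real forms in $x,y$.
Then $f$ vanishes on the four planes, and $f\neq0$ since the singularities are isolated.

Write the double covering as $\omega^2=B$.
The space $Z$ has no real points and $B(0,0,1,0)>0$.
Hence $\sigma$ acts by $\omega\mapsto-\ol\omega$, and for the same reason $B\ge0$ on $\R^4$.
The real points of $B=0$ are therefore singular.
They are finite in number, so they are fixed by the circle and satisfy $\rho=0$.
It follows that $Q\geq2\sqrt f$ wherever $f\geq0$; otherwise $\rho=2\sqrt f-Q>0$ would give another real point.

Suppose that $B=0$ has no real point.
By Lemma \ref{lemma-line}, the restriction map $H^0(Z,F)^\sigma\ra H^0(L,F|_L)^\sigma$ is then onto for every twistor line $L$.
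So $\Lambda^-$ is stably trivial.
This is impossible, because $w_2(\Lambda^-)=w_2(3\CP^2)\neq0$.

Thus Lemma \ref{lemma-normal} applies.
If $k=0$, then $B$ restricts to $(q_1-q_2)^2$ on the plane $u+iv=0$, which gives a fifth reducible member of $|F|$.
Hence $k=1$, and we obtain \eqref{eq-Z0} with $\xi-\eta=\omega$.
\end{proof}

\begin{rmk}\label{rmk-A}
In \cite{Hon07} the quartic is written as $(y_2y_3+Q(y_0,y_1))^2-4f$, with $y_2,y_3=u\pm iv$ and $4f=y_0y_1(y_0+y_1)(y_0-ay_1)$, $a>0$.
Condition (A) requires, on the affine line $y_1=1$, that $Q\geq2\sqrt f$ wherever $f\ge0$, with equality at exactly one point.
By Lemma \ref{lemma-normal} such a quartic has the form \eqref{eq-B}.
Conversely, $q_1+q_2+x^2\ge2\sqrt{q_1q_2}$ wherever $q_1q_2\geq0$, with equality only at $x=0$.
So \eqref{eq-B} satisfies Condition (A) once $\lambda_1,\dots,\lambda_4$ are moved to $\infty,-1,0,a$.
\end{rmk}

\section{A small resolution and its positive curves}\label{s-curves}

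From now on $\lambda$ is fixed.
Let $p_0,p_\infty,\ol p_\infty$ be the singular points of $Z_0$, and let $R$ be the real automorphism $v\mapsto-v$.

The projectivized tangent cone $E$ at $p_0$ is a smooth quadric surface without real points.
The involution $\sigma$ preserves each of its rulings, since otherwise a line and its conjugate would meet in a real point.
The reflection $R$ exchanges the rulings.
So the node has two small resolutions, both real, and $R$ exchanges them.
For the moment we take either one, and we call its exceptional curve $\Gamma_0$.

Near $p_\infty$ we set $u-iv=1$ and eliminate $u+iv$.
Then $Z_0$ is the hypersurface $\xi\eta=\ell_1\ell_2\ell_3\ell_4$ in $\C^4$.
We take the standard small resolution, namely the closure of the graph of the three functions $\xi/(\ell_1\cdots\ell_k)$, $k=1,2,3$.
It is covered by four smooth charts
\begin{equation}\label{eq-charts}
U_k=\{(x,y,X,Y)\mid XY=\ell_k\},\qquad
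\xi=X\ell_1\cdots\ell_{k-1},\quad \eta=Y\ell_{k+1}\cdots\ell_4 ,
\end{equation}
and its exceptional set is a chain of three rational curves.
At $\ol p_\infty$ we take the conjugate resolution.
We call the resulting smooth threefold $Z$, and we write $Z^*$ for the one which differs from it only in the choice at $p_0$.

Let $F$ be the pull-back of $O(1)$ to $Z$, so that $-K_Z=2F$.
The divisor of $\ell_j$ is $D_j+\ol D_j$, where $D_j$ and $\ol D_j$ are the strict transforms of $\{\xi=\ell_j=0\}$ and $\{\eta=\ell_j=0\}$.
In the chart $U_k$ we have
\begin{equation}\label{eq-Dcharts}
\begin{gathered}
D_k=\{X=0\},\qquad \ol D_k=\{Y=0\},\\
D_j=\{\ell_j=0\}\ \ (j<k),\qquad \ol D_j=\{\ell_j=0\}\ \ (j>k).
\end{gathered}
\end{equation}
The divisor of $\xi$ is $\sum D_j$.
Hence there are sections $a_j$ of $O(D_j)$ and $b_j$ of $F-D_j$ such that
\begin{equation}\label{eq-cox}
\ell_j=a_jb_j,\qquad \xi=a_1a_2a_3a_4,\qquad \eta=b_1b_2b_3b_4 .
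\end{equation}
The bundles $F$ and $O(D_j)$, with the relation $\sum D_j=2F$, define a principal bundle $\hat Z\ra Z$ for the torus
\[
T=\{(c,c_1,\dots,c_4)\in(\C^*)^5\mid c_1c_2c_3c_4=c^2\}.
\]
On $\hat Z$ all our sections are functions.
The weight of $x,y,u,v$ is $c$, that of $a_j$ is $c_j$, and that of $b_j$ is $c/c_j$.

Let $L\subset Z$ be the image of a real embedding of $\CP^1$ with $F\cdot L=2$.
By reality $D_j\cdot L=\ol D_j\cdot L=1$.
So we may identify $F|_L$ with $O(2)$, respecting the real structures, and $O(D_j)|_L$ with $O(1)$, respecting the relation.
Our sections then restrict to polynomials $x,y,u,v\in V$ and $a_j,b_j\in S_1$, which we denote by the same letters.

\begin{definition}\label{def-positive}
The curve $L$ is \emph{positive} if these identifications can be chosen so that $b_j=i\ol a_j$ for all $j$.
A \emph{solution} is a non-zero system $x,y,u,v\in V$, $a_1,\dots,a_4\in S_1$ satisfying
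\begin{equation}\label{eq-solution}
\ell_j=a_jb_j,\qquad a_1a_2a_3a_4+b_1b_2b_3b_4=r+q_1+q_2,\qquad\text{where } b_j:=i\ol a_j .
\end{equation}
For a solution we put $\Delta=\det(x,u,v)\in\R$.
\end{definition}

A positive curve gives a solution, and the sign of $\Delta$ depends only on the curve.
The automorphism $R$ takes solutions to solutions and changes the sign of $\Delta$.

\begin{lemma}\label{lemma-open}
In a connected family of curves $L$ as above, on none of which any $\ell_j$ vanishes identically, either all members are positive or none is.
\end{lemma}

\begin{proof}
The zeros of $a_j$ and $b_j$ are antipodal and $a_jb_j$ is real, so $b_j=i\kappa_j\ol a_j$ with $\kappa_j\in\R\setminus\{0\}$.
From $\eta=\ol\xi$ we get $\prod\kappa_j=1$.
A change of identifications by $(c,c_j)\in T$, with $c$ real, multiplies $\kappa_j$ by $c/|c_j|^2$.
So $L$ is positive exactly when the $\kappa_j$ have a common sign.
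This condition is open and closed.
\end{proof}

The next lemma is the reason for the order of the factors in \eqref{eq-charts}.

\begin{lemma}\label{lemma-lift}
Every solution with $\Delta>0$ comes from a positive curve in $Z$, whose parametrization depends continuously on the solution.
\end{lemma}

\begin{proof}
By \eqref{eq-cox} the solution defines a real map to $Z_0$.
Its projection to $\CP^3$ embeds $\CP^1$ as a conic which misses $P_0$.
The only question is what happens at $P_\infty$ and $\ol P_\infty$, and by reality it suffices to consider $P_\infty$.

Suppose, after a rotation, that $\zeta=0$ is mapped to $P_\infty$.
Then $x=\kappa e_0$ and $y=\lambda_0x$ for some real $\kappa\ne0$ and $\lambda_0$.
Moreover $v(0)=iu(0)\neq0$, which gives $\Delta=4\kappa|u(0)|^2$.
So $\kappa>0$.
Since $\ell_j=\kappa(\lambda_0-\lambda_j)\,i\zeta$, the polynomial $b_j$ is a non-zero constant if $\lambda_j<\lambda_0$, and $a_j$ is a non-zero constant if $\lambda_j>\lambda_0$.
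Hence there is a $k$ such that $b_j(0)\neq0$ for $j<k$ and $a_j(0)\neq0$ for $j>k$.
Up to powers of the unit $u-iv$, the lift to $U_k$ is given by
\[
X=\frac{a_k\cdots a_4}{b_1\cdots b_{k-1}},\qquad Y=\frac{b_1\cdots b_k}{a_{k+1}\cdots a_4}.
\]
These formulas remain regular near $\zeta=0$ for nearby solutions, which proves continuity.

The lifted curve meets $D_j$ at the zero of $a_j$ and $\ol D_j$ at the zero of $b_j$; on the exceptional curves this is read off from \eqref{eq-Dcharts}.
If $a_j=0$, the curve lies in $D_j\cap\ol D_j$.
So the restrictions of the sections agree with the given polynomials up to constants, and by \eqref{eq-cox} the constants can be removed by an element of $T$.
\end{proof}

\section{Lorentzian quadrics and normal bundles}\label{s-quadrics}

For $t>0$ consider the quadratic form
\[
Q_t=r+(1-t)q_1+(1-t^{-1})q_2
\]
on $\R^4$.
We use the same symbol for its polarization.

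\begin{lemma}\label{lemma-lorentz}
If $t\neq1$, then $Q_t$ has signature $(3,1)$ and $Q_t(P_0)<0$.
\end{lemma}

\begin{proof}
The form $Q_t$ is the sum of $u^2+v^2$ and a form in $x,y$.
At $P_0$ the latter takes the value $2-t-t^{-1}<0$.
It is positive at $(1,\lambda_1)$ if $t>1$, and at $(1,\lambda_4)$ if $t<1$.
\end{proof}

By \eqref{eq-Z0} we have $Q_t=\xi+\eta-tq_1-t^{-1}q_2$.
So on $\hat Z$ the form $Q_t$ factors:
\begin{equation}\label{eq-factor}
\begin{gathered}
Q_t=\mu_t\mu_t^*,\\
\mu_t=t^{1/2}a_1a_2-t^{-1/2}b_3b_4,\qquad \mu_t^*=t^{-1/2}a_3a_4-t^{1/2}b_1b_2 .
\end{gathered}
\end{equation}

Now fix a solution.
Then \eqref{eq-factor} holds in $S_4$, with $\mu_t^*=\ol\mu_t$.
Define a linear map
\[
\iota:V\ra\R^4,\qquad \iota n=(x\cdot n,\ y\cdot n,\ u\cdot n,\ v\cdot n).
\]
Two quadratic forms on $V$ with the same image in $S_4$ differ by a multiple of $|n|^2$.
Hence there is a real number $s(t)$ with
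\begin{equation}\label{eq-eigen}
Q_t(\iota n)=|\mu_t\cdot n|^2+s(t)|n|^2\qquad(n\in V).
\end{equation}
As $\mu_t\cdot n=0$ for some $n\neq0$, the number $s(t)$ is the least eigenvalue of $Q_t\circ\iota$.
Since $Q_1=r$, we have $s(1)\geq0$, with equality exactly when $\Delta=0$.

In the same way $q_1(\iota n)=s_1|n|^2-|(a_1a_2)\cdot n|^2$ and $q_2(\iota n)=s_2|n|^2-|(b_3b_4)\cdot n|^2$, where $s_1,s_2$ are the greatest eigenvalues.
With $m_j=|\ell_j|$, they are
\[
s_1=\tfrac12(m_1m_2+\ell_1\cdot\ell_2)\ge0,\qquad s_2=\tfrac12(m_3m_4+\ell_3\cdot\ell_4)\geq0 .
\]
Comparing with \eqref{eq-eigen}, we get
\begin{equation}\label{eq-s}
s(t)=s(1)+(1-t)s_1+(1-t^{-1})s_2 ,
\end{equation}
which is a concave function of $t$.
If $s_1=0$, then $m_2\ell_1+m_1\ell_2=0$ and $y=\lambda_0x$ for some $\lambda_0\in[\lambda_1,\lambda_2]$.
The analogous statement holds for $s_2$.
In particular $s_1=s_2=0$ only if $x=y=0$.

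Finally we put
\[
\nu_t=i\{\mu_t,\ol\mu_t\}=2\operatorname{Re}\mu_t\times\operatorname{Im}\mu_t\ \in V .
\]
It is orthogonal to $\mu_t$ and $\ol\mu_t$.
By the Leibniz rule and \eqref{eq-hopf},
\begin{equation}\label{eq-nu}
\nu_t=t\,(m_2\ell_1+m_1\ell_2)-t^{-1}(m_4\ell_3+m_3\ell_4)+(\text{a vector independent of }t).
\end{equation}

\begin{lemma}\label{lemma-sign}
Suppose that $\iota$ is injective, $t\neq1$ and $s(t)\leq0$.
Then $\iota\nu_t$ is a non-zero vector of the cone $Q_t\le0$, and
\[
Q_t(P_0,\iota\nu_t)<0\ \text{ if }t>1,\qquad Q_t(P_0,\iota\nu_t)>0\ \text{ if }t<1 .
\]
\end{lemma}

\begin{proof}
If $\nu_t=0$, then $\mu_t\cdot n$ vanishes on a plane of $V$.
By \eqref{eq-eigen} we would have $Q_t\leq0$ on a plane of $\R^4$, contrary to Lemma \ref{lemma-lorentz}.
So $\iota\nu_t\neq0$, and $Q_t(\iota\nu_t)=s(t)|\nu_t|^2\leq0$.
Such a vector is never orthogonal to the timelike vector $P_0$.

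Let $t>1$.
By concavity $s\leq0$ on $[t,\infty)$, so the sign of $Q_t(P_0,\iota\nu_t)$ is constant on this interval.
Also $s_1>0$, for otherwise $s_2>0$ and \eqref{eq-s} would give $s(t)>0$.
We have
\[
2Q_t(P_0,\iota n)=(1-t)(\ell_1+\ell_2)\cdot n+(1-t^{-1})(\ell_3+\ell_4)\cdot n .
\]
Together with \eqref{eq-nu}, this gives
\[
Q_t(P_0,\iota\nu_t)=-(m_1+m_2)s_1t^2+O(t)\qquad(t\ra\infty),
\]
which is negative for large $t$.
For $t<1$ we use the interval $(0,t]$ in the same way.
There $s_2>0$, and the leading term as $t\ra0$ is $+(m_3+m_4)s_2t^{-2}$.
\end{proof}

The first consequence tells us how a solution can degenerate.

\begin{prop}\label{prop-degenerate}
A solution with $\Delta=0$ maps $\CP^1$ two-to-one onto a real line of $\CP^3$ through $P_0$.
\end{prop}

\begin{proof}
Put $\omega=\xi-\eta$, so that $\ol\omega=-\omega$ and $\omega^2=B(x,y,u,v)$.
If $\iota$ has rank two, the claim follows from Lemma \ref{lemma-line} and Proposition \ref{prop-sing}.
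We exclude the other ranks.

Suppose that $\iota$ has rank one, say $(x,y,u,v)=p\,w$ with $p\in V$ and $w\in\R^4$.
Then $\omega=\pm\sqrt{B(w)}\,p^2$ is real, so $B(w)=0$ and $x=u=v=0$.
By \eqref{eq-factor} with $t=1$ we get $a_1a_2=b_3b_4$.
But every $\ell_j$ equals $y\neq0$, so the $a_j$ share one zero and the $b_j$ share the antipodal zero.
This is a contradiction.

Suppose that $\iota$ is injective.
Since $\Delta=0$, we have $P_0=\iota n_0$ for some $n_0$.
Then \eqref{eq-eigen} gives $s(t)|n_0|^2\leq Q_t(P_0)<0$ for all $t\neq1$.
By Lemma \ref{lemma-sign}, $\iota\nu_t$ lies in the half of the cone $Q_t\leq0$ containing $P_0$ when $t>1$, and in the opposite half when $t<1$.
For $t$ near $1$ the form $Q_t$ is positive definite on the hyperplane $y=0$, so this hyperplane separates the two halves.
Letting $t\ra1$, we find that the $y$-coordinate of $\iota\nu_1$ is zero.
On the other hand, $r(\iota n)=|\mu_1\cdot n|^2$ has kernel exactly $\R n_0$.
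So $\nu_1$ is a non-zero multiple of $n_0$, and $\iota\nu_1$ is a non-zero multiple of $P_0$.
This is again a contradiction.
\end{proof}

The second consequence determines the normal bundles, with no distinction between general and special conics.

\begin{prop}\label{prop-normal}
A positive curve $L$ with $\Delta\neq0$ has normal bundle $O(1)^{\oplus2}$.
\end{prop}

\begin{proof}
The normal bundle $N$ has degree two.
So it suffices to show that a section of $N$ which vanishes at $\zeta=0$ and $\zeta=\infty$ is zero.

\smallskip\noindent
\emph{Step 1: lifting the section.}
Represent the section by a vector field along $L$ vanishing at these two points.
Since $H^1(L,O)=0$, the field lifts to $\hat Z$.
It thus gives first order variations $\dot x,\dot y,\dot u,\dot v\in S_2$ and $\dot a_j,\dot b_j\in S_1$, which preserve all the identities among our sections.
At $0$ and at $\infty$ the lift is vertical, so at each of them it is given by an element of the Lie algebra of $T$.
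By subtracting a constant element we make the first one zero.
The tangent field $\zeta\,d/d\zeta$ has a lift which is $0$ at $\zeta=0$ and $(2,1,1,1,1)$ at $\zeta=\infty$.
By subtracting a multiple of it we make the second element $(0,\tau_1,\dots,\tau_4)$, where $\sum\tau_j=0$.
Then
\[
(\dot x,\dot y,\dot u,\dot v)=i\zeta P,\qquad \dot a_j=\tau_j\zeta a_j',\qquad \dot b_j=-\tau_j\zeta b_j'
\]
for some $P\in\C^4$.
Put $\tau=\tau_1+\tau_2=-\tau_3-\tau_4$.

\smallskip\noindent
\emph{Step 2: the linearized equations.}
Differentiating $\ell_j=a_jb_j$ and using \eqref{eq-hopf}, we get $\ell_j(P)=\tau_jm_j$.
Hence
\begin{equation}\label{eq-lin1}
m_2\ell_1(P)+m_1\ell_2(P)=m_1m_2\tau,\qquad m_4\ell_3(P)+m_3\ell_4(P)=-m_3m_4\tau .
\end{equation}
The functions $\mu_t$ and $\mu_t^*$ have weights $c_1c_2$ and $c^2/(c_1c_2)$.
Comparing constant and leading coefficients, we find
\[
\dot\mu_t=\tfrac12\tau\zeta\mu_t'+k\zeta,\qquad \dot\mu_t^*=-\tfrac12\tau\zeta\ol\mu_t'+k^*\zeta
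\]
for some constants $k,k^*$ depending on $t$.
Differentiate \eqref{eq-factor} and divide by $i\zeta$.
The result is the following identity in $S_2$:
\[
2Q_t\bigl(P,(x,y,u,v)\bigr)=-\tfrac12\tau\nu_t-ik\ol\mu_t-ik^*\mu_t .
\]
Taking the inner product with $\nu_t$, we obtain
\begin{equation}\label{eq-lin2}
Q_t(P,\iota\nu_t)=-\tfrac14\tau|\nu_t|^2 .
\end{equation}

\smallskip\noindent
\emph{Step 3: $\tau=0$.}
Since $\Delta\neq0$, the map $\iota$ is injective, $s(1)>0$, and at most one $m_j$ vanishes.
Moreover $P=hP_0+\iota n$ for some $h\in\C$ and $n\in V\otimes\C$.

Suppose that $s_1>0$.
By \eqref{eq-s} there is a $t>1$ with $s(t)=0$.
For this $t$ the vector $\nu_t$ lies in the kernel of $Q_t\circ\iota$, so the left side of \eqref{eq-lin2} is $h\,Q_t(P_0,\iota\nu_t)$.
By Lemma \ref{lemma-sign} we get $h=\kappa\tau$ with $\kappa>0$.

Suppose that $s_1=0$.
Then $m_2\ell_1+m_1\ell_2=0$ in $V$, and \eqref{eq-lin1} reads $(m_1+m_2)h=m_1m_2\tau$.
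So $h=\kappa\tau$ with $\kappa\geq0$.

The same argument with $s_2$ and $t<1$ gives $h=-\kappa'\tau$, where $\kappa'\geq0$, and $\kappa'>0$ if $s_2>0$.
As $s_1$ and $s_2$ are not both zero, $\tau=0$.

\smallskip\noindent
\emph{Step 4: conclusion.}
Now \eqref{eq-lin1} says that the affine function $z\mapsto y(P)-z\,x(P)$ has a zero in $[\lambda_1,\lambda_2]$ and a zero in $[\lambda_3,\lambda_4]$.
Hence $x(P)=y(P)=0$.
Then $\tau_jm_j=0$, so $\dot a_j=\dot b_j=0$ for every $j$, and $\dot\xi=\dot\eta=0$.
The second equation of \eqref{eq-Z0} now gives $u(P)u+v(P)v=0$, so $P=0$.
The vector field therefore vanishes wherever $Z\ra Z_0$ is an isomorphism, and so it is zero.
\end{proof}

\section{Real lines through the node}\label{s-node}

Let $l\subset\CP^3$ be a real line through $P_0$.
It misses $P_\infty$ and $\ol P_\infty$.
By Proposition \ref{prop-sing}, the form $B|_l$ is the product of a definite quadratic form and the square of a linear form vanishing at $P_0$.
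So the preimage of $l$ in $Z_0$ is an irreducible rational curve with a node at $p_0$.
Let $L_l$ be its strict transform in $Z$.
These curves form a family parametrized by $\mathbf{RP}^2$.

\begin{prop}\label{prop-Ll}
Each $L_l$ is a real line, and these are the only real lines which meet $\Gamma_0$.
\end{prop}

\begin{proof}
Let $\tilde Z\ra Z$ be the blow-up along $\Gamma_0$; its exceptional divisor is the quadric $E$.
Projection from $P_0$ gives a morphism $(x:u:v):\tilde Z\ra\CP^2$.
On $E$ it is the double covering branched along a conic $C$ without real points, and the lines of $E$ are mapped to the tangent lines of $C$.
The fibre over the real point $[l]$ is a smooth conic without real points.
It meets $E$ transversally at the two points over $[l]$, and these do not lie on a common line of $E$.
So this fibre is mapped isomorphically onto $L_l$.

The normal bundle $N$ of $L_l$ has degree two.
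It receives a real map $T_{[l]}\CP^2\otimes O\ra N$ which is an isomorphism outside $\Gamma_0$.
At a point of $\Gamma_0$ the kernel of this map is the direction of a tangent line of $C$.
If $N\not\simeq O(1)^{\oplus2}$, it follows that $N\simeq O(2)\oplus O$.
The subbundle $O(2)$ is real, so some non-zero real vector of $T_{[l]}\CP^2$ is mapped to a section of it.
This section has a zero, and therefore $C$ has a real tangent line.
This is impossible.

Finally, a real line has $F$-degree two.
If it meets $\Gamma_0$, it does so in two conjugate points.
Its image in $\CP^3$ is then not a smooth conic, and so it is a real line through $P_0$.
\end{proof}

The same statements hold for $Z^*$.
In neighbourhoods of the curves $L_l$, the automorphism $R$ identifies $Z^*$ with $Z$.

\begin{lemma}\label{lemma-limit}
Let $\varphi_n:\CP^1\ra Z_0\setminus\{p_0\}$ be real holomorphic maps which converge to the normalization $\varphi$ of the curve over $l$.
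Then a subsequence converges to a parametrization of $L_l$ either in $Z$ or in $Z^*$.
\end{lemma}

\begin{proof}
By reality it suffices to work in a small disc about one of the two points mapped to $p_0$.
Write the node as $z_1z_4=z_2z_3$.
Its two small resolutions are the closures of the graphs of $z_1/z_2$ and of $z_1/z_3$.
Since $\varphi$ is an immersion, we can choose the coordinates so that each $z_k\circ\varphi$ has a simple zero at the centre of the disc and no other zero.
For large $n$, each $z_k\circ\varphi_n$ then has a single simple zero in the disc.
After passing to a subsequence, the zero of $z_1\circ\varphi_n$ is always that of $z_2\circ\varphi_n$, or always that of $z_3\circ\varphi_n$.
The corresponding quotients are holomorphic on the disc and converge on its boundary.
So they converge uniformly.
\end{proof}

\section{Construction of the twistor fibration}\label{s-global}

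Let $M$ be the connected component of the manifold of real lines in $Z$ which contains the curves $L_l$.

If $\ell_j$ vanishes identically on a real line, then by reality the line lies in $D_j\cap\ol D_j$.
It is then the unique curve over the smooth conic $\ell_j=r+q_1+q_2=0$.
So this happens for at most four points of $M$.
Let $M'$ be their complement, and let $M^\circ\subset M'$ be the complement of the two-dimensional family $\{L_l\}$.
Both are connected and dense in $M$.

For $a\in S_1\setminus\{0\}$, the system
\[
a_j=a,\qquad x=v=0,\qquad y=ia\ol a,\qquad u=a^2+\ol a^2
\]
is a solution.
It parametrizes $L_l$ for $l=\{x=v=0\}$, and this curve meets every $D_j$ at the zero of $a$.
So it is positive, and by Lemma \ref{lemma-open} all members of $M'$ are positive.
By Proposition \ref{prop-degenerate}, $\Delta$ does not vanish on $M^\circ$, and so it has constant sign there.
This sign can be read off near the curves $L_l$.
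Hence, by the symmetry $R$, it is reversed when $Z$ is replaced by $Z^*$.
\emph{We now fix the resolution of $p_0$ by requiring that $\Delta>0$ on $M^\circ$.}

\begin{prop}\label{prop-compact}
The manifold $M$ is compact.
\end{prop}

\begin{proof}
It suffices to show that a sequence $L_n\in M^\circ$ has a subsequence converging in $M$.
Scale the corresponding solutions so that $|x|^2+|y|^2+|u|^2+|v|^2=1$.
Then the $a_j$ are bounded too, and a subsequence converges to a solution with $\Delta\geq0$.

If $\Delta>0$, then by Lemma \ref{lemma-lift} the curves $L_n$ converge to a positive curve in $Z$.
This curve is a real line by Proposition \ref{prop-normal}, and so it belongs to $M$.

If $\Delta=0$, then by Proposition \ref{prop-degenerate} and Lemma \ref{lemma-limit} a subsequence converges to some $L_l$ in $Z$ or in $Z^*$.
In the second case the curves $R(L_n)$ converge in $Z$ to $L_{R(l)}$.
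For large $n$ they then belong to $M^\circ$ and have $\Delta<0$, contrary to our choice.
So the convergence takes place in $Z$.
\end{proof}

\begin{prop}\label{prop-twistor}
The threefold $Z$ is the twistor space of $M$, and $M$ is diffeomorphic to $3\CP^2$.
\end{prop}

\begin{proof}
Consider the projection to $Z$ of the incidence manifold $\{(L,p)\mid L\in M,\ p\in L\}$.
For $N\simeq O(1)^{\oplus2}$, the evaluation $H^0(L,N)^\sigma\ra N_p$ is an isomorphism at every point $p$.
So the projection is a local diffeomorphism, and by compactness it is a covering of $Z$.

Put $D=D_4$ and take $p\in D\cap\ol D$.
A member $L$ of $M$ through $p$ meets $D$ at the two points $p$ and $\sigma(p)$, whereas $D\cdot L=1$.
Hence $L\subset D\cap\ol D$, and we have seen that there is at most one such real line.
So the covering has degree one, and $Z$ is the twistor space of $M$ by (T1).
We also see that $L=D\cap\ol D$ is a twistor line.

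By \eqref{eq-charts} and \eqref{eq-Dcharts}, the surface $D$ is smooth.
It contains the three exceptional curves over $\ol p_\infty$ and none of those over $p_\infty$.
Outside these three curves it is mapped isomorphically into the plane $\ell_4=0$, so $D$ is rational and $b_2(D)=4$.
The self-intersection of $L$ in $D$ is $\ol D\cdot L=1$.
Therefore $D$ is obtained from $\CP^2$ by three blow-ups away from a line, and $L$ is that line.

Every other twistor line meets $D$ transversally at one point.
So the twistor projection maps $D\setminus L$ diffeomorphically onto $M\setminus\{L\}$.
It reverses orientation, as does the projection of any holomorphic section of a twistor fibration.
The preimage in $D$ of a small ball about $L\in M$ is a tubular neighbourhood of $L$.
Thus $M$ minus a ball is diffeomorphic to $3\CP^2$ minus a ball.
Every diffeomorphism of $S^3$ extends over the ball \cite{Ce}, and so $M\simeq3\CP^2$.
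\end{proof}

\section{Proofs of the main theorems}\label{s-main}

\begin{proof}[Proof of Theorem \ref{thm-twistor}]
By Proposition \ref{prop-twistor}, $Z$ and its transform by $R$ are twistor spaces of $3\CP^2$, and $R$ is an isomorphism between them.
They are different resolutions of $Z_0$, because they differ over $p_0$.
To prove (i) and (ii), let $Z^\sharp$ be any small resolution of $Z_0$ which is a twistor space with real structure $\sigma$, and let $M^\sharp$ be its base.
After applying $R$ if necessary, we may assume that $Z^\sharp$ and $Z$ agree over $p_0$.
We must show that they agree everywhere and have the same twistor lines.

Consider the twistor lines of $Z^\sharp$ which miss the exceptional curves over $p_\infty$ and $\ol p_\infty$.
They form the complement in $M^\sharp$ of a compact set of dimension at most two, so they form a connected dense set.
They are real lines of $Z$ as well.
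The twistor line through a point of $\Gamma_0$ is some $L_l$, by the last paragraph of the proof of Proposition \ref{prop-Ll}.
Hence all these lines belong to $M$.

Let $\mathcal P^\sharp$ and $\mathcal P$ be the compact spaces of real parametrizations of twistor lines in $Z^\sharp$ and in $Z$.
Both embed into the space of continuous maps $\CP^1\ra Z_0$, and by density $\mathcal P^\sharp\subset\mathcal P$.
Evaluation at $\zeta=0$ identifies $Z^\sharp$ with $\mathcal P^\sharp/U(1)$ and $Z$ with $\mathcal P/U(1)$.
We thus get a continuous map $Z^\sharp\ra Z$ over $Z_0$ which takes twistor lines to twistor lines.
It is biholomorphic outside finitely many curves, so it is holomorphic.
Its Jacobian cannot vanish on a divisor, so it is an isomorphism.
This proves (i) and (ii).

The threefold $Z$ is Moishezon, so by (T3) the class $[g_\lambda]$ contains a metric of positive scalar curvature.
Rotation in the $(u,v)$-plane lifts to a real circle action on $Z$, which preserves the component $M$.
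So the circle acts conformally and non-trivially on $M$.
Choose an invariant metric in $[g_\lambda]$ by averaging, and rescale it by the square of the first eigenfunction of its conformal Laplacian.
This eigenfunction is invariant, so we obtain a metric satisfying (a) and (b).
Since $|F|$ is free, (c) holds by (T2).
This proves (iii).
Finally, (iv) follows from Proposition \ref{prop-necessary} and (i).
\end{proof}

\begin{lemma}\label{lemma-isometry}
The structures $[g_\lambda]$ and $[g_{\lambda'}]$ are conformally isometric if and only if the sets $\{\lambda_j\}$ and $\{\lambda_j'\}$ differ by a translation or a reflection of $\R$.
\end{lemma}

\begin{proof}
The substitutions $y\mapsto y+mx$ and $x\mapsto-x$ give real isomorphisms between the corresponding threefolds \eqref{eq-Z0}.
So the condition is sufficient, by Theorem \ref{thm-twistor} (i) and (ii).

Conversely, a conformal isometry preserves orientation, because the signature is non-zero.
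It therefore induces a real isomorphism of the twistor spaces, and hence of the spaces $H^0(F)$.
We get $\psi\in GL(4,\R)$ with $B'\circ\psi=B$.
By Proposition \ref{prop-sing}, $\psi$ preserves the point $P_0$ and the line $x=y=0$ joining $P_\infty$ and $\ol P_\infty$.
Compare in $B'\circ\psi=B$ the terms of degree four in $(u,v)$, and then those of degree three.
This shows that $\psi$ is the direct sum of an orthogonal map in $(u,v)$ and a linear map in $(x,y)$.
The remaining terms show that the latter map matches the forms $x^2+q_1+q_2$ and $q_1q_2$ with their counterparts for $\lambda'$.
It is therefore of the form $(x,y)\mapsto(cx,\pm y+mx)$.
Such a map preserves or reverses the order of the four roots, so it matches $q_1+q_2$ with $q_1'+q_2'$.
Hence it preserves $x^2$, and $c=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moduli}]
By Theorem \ref{thm-twistor} and Lemma \ref{lemma-isometry}, the map $\lambda\mapsto[g_\lambda]$ identifies $\mathcal M$ with the set of configurations of four distinct points of $\R$ modulo translations and reflections.
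Modulo translations these configurations form $\R^3$, with coordinates
\[
d_j=\log(\lambda_{j+1}-\lambda_j),\qquad j=1,2,3 .
\]
A reflection acts by $G(d_1,d_2,d_3)=(d_3,d_2,d_1)$, and the fixed locus of $G$ is the plane $d_1=d_3$.
\end{proof}

\end{document}
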